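\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[hypertexnames=false]{hyperref}

\title[Weighted trees and approximation in free spaces]{Weighted trees and approximation in Lipschitz-free spaces over compact metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\spa}{\mathsf{span}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\SB}{\mathsf{SB}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\Seq}{\N^{<\N}}
\newcommand{\cc}{{}^{\smallfrown}}
\newcommand{\PI}{\mathbf{\Pi}^1_1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
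\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\begin{document}
\subjclass[2020]{Primary: 46B28, 46B20, Secondary: 03E15, 54E35}
\keywords{Lipschitz-free spaces, approximation property, bounded approximation property, complete coanalytic sets}

\begin{abstract}
We answer two questions about Lipschitz-free spaces over compact metric spaces. First, there is a compact set $K\subseteq\ell_1$ whose free space has the approximation property but not the bounded approximation property. The set $K$ can be taken convex, or homeomorphic to the Cantor set.

Second, on every uncountable compact metrizable space, the compatible metrics whose free space has the approximation property form a $\PI$-complete set, and those separating the two properties are dense. For the Cantor set, this determines the exact complexity of the set in a problem of Godefroy. The construction also shows that the approximation property is a Borel condition on the subspaces of a separable Banach lattice only when the lattice is reflexive.
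\end{abstract}

\maketitle

\section{Introduction}

Two questions about the Lipschitz-free space $\F(K)$ over a compact metric space $K$ are answered here. The first is whether, for these spaces, the approximation property implies its bounded version. A Banach space has the approximation property (AP) if its identity can be approximated by finite-rank operators uniformly on every compact set. It has the $\lambda$-bounded approximation property ($\lambda$-BAP) if the operators can be taken of norm at most $\lambda$, and the BAP if this holds for some $\lambda$. For general Banach spaces, the two properties were separated by Figiel and Johnson \cite{FJ}.

Free spaces over compact sets can fail the AP. Godefroy and Ozawa \cite{GO} gave a convex example, and H\'ajek, Lancien and Perneck\'a \cite{HLP} gave one homeomorphic to the Cantor set. Free spaces with the AP and without the BAP are more recent. Smith \cite{Smith} found them over countable complete discrete spaces, and a uniformly discrete example, answering a question of Kalton, is given in \cite{OAI}. By \cite{APfree}, $\F(X)$ is another example whenever the Banach space $X$ is one. None of these metric spaces is compact, and a compact example has to be quite unlike the discrete ones. Indeed, $\F(K)$ has the $1$-BAP when $K$ is countable and compact \cite{Dalet}. When $K$ is compact and purely $1$-unrectifiable, $\F(K)$ is a separable dual space \cite{AGPP}, so the AP implies the $1$-BAP by a theorem of Grothendieck. To our knowledge, the compact case has remained open. Our first result decides it.

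\begin{theorem}\label{thmA}
There is a compact set $K\subseteq\ell_1$ such that $\F(K)$ has the AP and fails the BAP. One can take $K$ to be homeomorphic to the Cantor set, and one can also take $K$ to be convex.
\end{theorem}

The second question is descriptive. For a compact metrizable space $M$, let $\Met(M)$ be the Polish space of compatible metrics on $M$, with the topology of uniform convergence, and put
\[
\AP(M)=\{d\in\Met(M)\mid \F(M,d)\text{ has the AP}\}.
\]
For the Cantor set, Godefroy \cite[Problem 6.6]{Survey} asked for the topological nature of the complement of $\AP(M)$, and in particular whether it is residual. Talimdjioski \cite{Tal} settled the question of category by showing that it is dense and meager. He also proved that the metrics giving the $\lambda$-BAP form an $F_{\sigma\delta}$ set. This leaves open whether $\AP(M)$ is Borel. Smith \cite[Theorem 4.1]{Smith} showed that the AP is $\PI$-complete among separable Banach spaces and among free spaces over complete separable metric spaces, but the metric spaces used there are not compact. We determine the complexity of $\AP(M)$ for all $M$ at once.

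\begin{theorem}\label{thmB}
Let $M$ be an uncountable compact metrizable space. Then $\AP(M)$ is $\PI$-complete. Moreover, the metrics $d$ for which $\F(M,d)$ has the AP and fails the BAP are dense in $\Met(M)$.
\end{theorem}

If $M$ is countable, then $\AP(M)=\Met(M)$ by \cite{Dalet}, and no metric separates the two properties. The hypothesis is therefore necessary for both conclusions.

The construction also locates Smith's theorem inside the classical sequence spaces. Subspaces of $c_0$ and $\ell_1$ with the AP and without the BAP are known from \cite{FJP}.

\begin{theorem}\label{thmC}
If a separable Banach space $Y$ contains an isomorphic copy of $c_0$ or $\ell_1$, then the set of subspaces of $Y$ with the AP is $\PI$-complete. Consequently, for a separable Banach lattice $Y$, this set is Borel if and only if $Y$ is reflexive.
\end{theorem}

All three proofs rest on the weighted tree that Avil\'es, Rosendal, Taylor and Tradacete \cite{ARTT} introduced to study monotone sequences in Banach lattices. From their work we take the weighted space of functions on $\Seq$ whose value at each node is the limit of the values at its children. We also take the fattening of a tree and the indicator of the cone over a branch. They use a branch to produce an order bound, whereas we use it to produce a linear section. Our functions take values in a space $E$ without the AP, and outside a given tree $R$ their values are confined to finite-dimensional subspaces of $E$. (For sequences, a similar restriction appears in \cite{Lusky}.) This defines a Banach space $X_R$. A branch of $R$ makes $E$ complemented in $X_R$. If there is no branch, finite-rank approximations are built by induction on $R$.

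Compactness is the main difficulty. It imposes a fixed rate of convergence along children, while a branch may grow arbitrarily fast. So the section cannot take values in the compact set. We construct a Cantor set $K_R\subseteq X_R$ that is invariant under all the operators used in the induction and still has positive measure in a cube spanning $X_R$. Invariance carries the AP to $\F(K_R)$. Positive measure lets us recover $X_R$ inside $\F(K_R)$ by the differentiation argument of \cite{GK,GO,HLP}.

Section~\ref{sec:prelim} collects the facts we need on approximation, free spaces and trees. Section~\ref{sec:tree} introduces the tree spaces and carries out the induction, and Section~\ref{sec:XR} studies the spaces $X_R$. Theorems~A, B and C are proved in Sections~\ref{sec:compact}, \ref{sec:metrics} and~\ref{sec:subspaces}.

\subsection*{LLM usage}
This paper was written by a language model. Its proofs have not been formally verified.

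\section{Preliminaries}\label{sec:prelim}

Banach spaces are real, subspaces are closed, and $\N=\{1,2,\ldots\}$. Both the AP and the BAP pass to complemented subspaces and to finite direct sums. We need the following observation from \cite{FJ}, whose proof we recall.

\begin{lemma}\label{lem:FJ}
Let $E$ be a Banach space, $\theta<1$ and $\Lambda<\infty$. Suppose that for every finite-dimensional $F\subseteq E$ there is a finite-rank operator $U$ on $E$ with $\norm U\leqslant\Lambda$ and $\norm{(I-U)|_F}\leqslant\theta$. Then $E$ has the BAP.
\end{lemma}

\begin{proof}
Given $F$, choose $U_1,U_2,\ldots$ recursively, applying the hypothesis at step $k$ to $F_k=F+U_1E+\cdots+U_{k-1}E$. Put
\[
V_n=I-(I-U_n)\cdots(I-U_1)=\sum_{k=1}^n(I-U_n)\cdots(I-U_{k+1})U_k.
\]
Both $U_kE$ and $(I-U_k)F_k$ lie in $F_{k+1}$. Hence $\norm{V_n}\leqslant\Lambda/(1-\theta)$ and $\norm{(I-V_n)|_F}\leqslant\theta^n$.
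\end{proof}

For a metric space $M$ with base point $0$, let $\Lip_0(M)$ be the space of Lipschitz functions vanishing at $0$. The free space $\F(M)$ is the closed span of the evaluations $\delta_x$ in $\Lip_0(M)^*$, and its dual is $\Lip_0(M)$. We use the following standard facts, for which see \cite{GK,Survey}.
\begin{itemize}
\item A Lipschitz map $G$ from $M$ to a Banach space with $G(0)=0$ has a linearization $\delta_x\mapsto G(x)$ on $\F(M)$, whose norm is the Lipschitz constant of $G$.
\item If $0\in K\subseteq M$, then $\F(K)$ is isometrically the closed span of $\{\delta_x\mid x\in K\}$ in $\F(M)$.
\item For a Banach space $X$, the linearization of the identity is a contraction $\beta\colon\F(X)\to X$.
\end{itemize}
We also use that $\F(K)$ has the BAP whenever $K$ is a closed subset of a finite-dimensional normed space \cite[Proposition 2.3]{LP}.

The next lemma is a form of the lifting theorem of Godefroy and Kalton \cite{GK}. The case of a convex set is in \cite{GO}, and that of a product of fat Cantor sets is in \cite{HLP}. We need it for sets that are not products.

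\begin{lemma}\label{lem:lift}
Let $(v_i)_{i\in J}$ be a countable family with dense span in a Banach space $X$, and assume $\sum_i\norm{v_i}<\infty$. Let $\mu$ be the product Lebesgue measure on $[0,1]^J$ and put $h(t)=\sum_it_iv_i$. If $K\subseteq X$ is closed, $0\in K$ and $\mu(h^{-1}(K))>0$, then $X$ is isometric to a $1$-complemented subspace of $\F(K)$.
\end{lemma}

\begin{proof}
Put $B=h^{-1}(K)$. For $f\in\Lip_0(X)$, the function $f\circ h$ is continuous, and it is Lipschitz in any finite set of variables. By the theorems of Rademacher and Fubini, its partial derivatives exist almost everywhere, and for every finitely supported $(c_i)$,
\[
\Big|\sum_ic_i\,\partial_i(f\circ h)\Big|\leqslant\norm f_{\Lip}\Big\lVert\sum_ic_iv_i\Big\rVert\qquad\mu\text{-a.e.}
\]
Therefore the formula
\[
\langle m_i,f\rangle=\frac1{\mu(B)}\int_B\partial_i(f\circ h)\,d\mu
\]
defines $m_i\in\Lip_0(X)^*$ with $\norm{\sum c_im_i}\leqslant\norm{\sum c_iv_i}$.

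Let $g$ be a smooth function of finitely many variables, including $t_i$, with compact support in the corresponding open cube. Integration by parts gives
\[
\int g\,\partial_i(f\circ h)\,d\mu=\Big\langle-\int\partial_ig(t)\,\delta_{h(t)}\,d\mu(t),\,f\Big\rangle,
\]
where the integral on the right is a Bochner integral in $\F(X)$. Such functions $g$ approximate $\mathbf 1_B$ in $L_1(\mu)$. Thus $m_i$ is a norm limit of elements of $\F(X)$, and so lies in $\F(X)$.

If $f$ vanishes on $K$, then $f\circ h$ vanishes on $B$. On each line in the $i$th direction, $B$ has only countably many isolated points. Hence $\partial_i(f\circ h)=0$ almost everywhere on $B$, and $\langle m_i,f\rangle=0$. By the Hahn--Banach theorem, $m_i\in\F(K)$. Testing against $f\in X^*$ gives $\beta m_i=v_i$. So $v_i\mapsto m_i$ extends to a contraction $S\colon X\to\F(K)$ with $\beta S=I$. Then $S$ is an isometry and $S\beta$ is a contractive projection of $\F(K)$ onto its range.
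\end{proof}

Our descriptive set theory follows \cite{Kechris}. For a separable Banach space $Y$, let $\SB(Y)$ be the standard Borel space of its subspaces, with the Effros Borel structure. In $\SB(Y)$, completeness refers to Borel reductions. The space $\Met(M)$ consists of the continuous metrics on $M$, and is a $G_\delta$ subset of $C(M\times M)$. The following upper bound is known for Banach spaces \cite{Smith,BB}. We give an argument covering both of our settings.

\begin{prop}\label{prop:coanalytic}
The set $\AP(M)$ is coanalytic in $\Met(M)$, and the subspaces with the AP form a coanalytic subset of $\SB(Y)$.
\end{prop}

\begin{proof}
Let $V$ be the space of finitely supported rational sequences. In both cases, the Banach space $Y_z$ coded by $z$ is the completion of $V$ for a seminorm $\norm\cdot_z$, and $z\mapsto\norm v_z$ is Borel for each $v$. For $\SB(Y)$, use a sequence of Borel selectors that is dense in each subspace. For $\Met(M)$, use the evaluations at a fixed dense sequence of points of $M$.

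By Grothendieck's criterion \cite[Theorem 1.e.4]{LT1}, $Y_z$ fails the AP if and only if there are $f_n\in B_{Y_z^*}$ and $v_n\in Y_z$ such that
\[
\sum_n\norm{v_n}_z<\infty,\qquad\sum_nf_n(v_n)\ne0,\qquad\sum_nf_n(v)v_n=0\quad(v\in V).
\]
After expanding each $v_n$ in an absolutely convergent series, we may assume that $v_n\in V$. We code $f_n$ by a $\Q$-linear element of $\R^V$ dominated by $\norm\cdot_z$. All the conditions are then Borel in $(z,(f_n),(v_n))$, so failure of the AP is analytic.
\end{proof}

Let $\Seq$ be the set of finite strings of positive integers. We write $s\cc t$ for concatenation, $s^-$ for the parent of $s\ne\emptyset$, and $[r]$ for the set of strings extending $r$, including $r$ itself. A tree is a subset of $\Seq$ that contains $\emptyset$ and is closed under initial segments. The trees form a compact metrizable space $\Tr$, in which the set $\WF$ of well-founded trees is $\PI$-complete \cite{Kechris}.

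We say that $t$ \emph{dominates} $s$ if the two strings have the same length and $t_i\geqslant s_i$ for all $i$. A tree is \emph{fat} if it contains every string that dominates one of its nodes. The fattening $\widehat T$ of $T\in\Tr$ consists of all strings dominating a node of $T$. It is a fat tree.

\begin{lemma}[{\cite[Lemma 5.5]{ARTT}}]\label{lem:fat}
The map $T\mapsto\widehat T$ is continuous, and $T\in\WF$ if and only if $\widehat T\in\WF$.
\end{lemma}

\begin{proof}
A string dominates only finitely many strings, which gives continuity. Clearly $T\subseteq\widehat T$. If $b$ is a branch of $\widehat T$, the nodes of $T$ dominated by initial segments of $b$ form an infinite finitely branching tree, and K\"onig's lemma applies.
\end{proof}

\section{Weighted tree spaces and their operators}\label{sec:tree}

For $s=(s_1,\ldots,s_k)$, put
\[
\sigma(s)=s_1+\cdots+s_k,\qquad w(s)=4^{-\sigma(s)}.
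\]
For $m\geqslant1$, there are $2^{m-1}$ strings with $\sigma(s)=m$, and hence $2^m$ strings with $\sigma(s)\leqslant m$. It follows that
\begin{equation}\label{eq:weights}
\sum_sw(s)=\tfrac32,\qquad\sum_{\sigma(s)\geqslant l}w(s)=2^{-l}\quad(l\geqslant1).
\end{equation}
Let $\pi_m(s)$ be the longest initial segment $u$ of $s$ with $\sigma(u)\leqslant m$.

Fix a Banach space $E$ and $p\in\{1,\infty\}$. For a sequence $y=(y_n)$ in $E$, put
\[
|y|_\infty=\sup_n\norm{y_n},\qquad|y|_1=\norm{y_1}+\sum_n\norm{y_{n+1}-y_n},
\]
so that $|y|_\infty\leqslant|y|_1$. For $x\colon\Seq\to E$, let $\vec x_s=(x_{s\cc n})_n$ be the sequence of values at the children of $s$. The case $p=\infty$ of the next definition is a variant of the space in \cite[Section 5]{ARTT}.

\begin{defi}
The space $Z=Z_p(E)$ consists of all $x\colon\Seq\to E$ such that
\begin{equation}\label{eq:limit}
\lim_nx_{s\cc n}=x_s\qquad(s\in\Seq)
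\end{equation}
and such that the family $\big(w(s)|\vec x_s|_p\big)_s$ belongs to $\ell_1(\Seq)$ if $p=1$, or to $c_0(\Seq)$ if $p=\infty$. We let $\norm x$ be the norm of this family, and $\norm x_G$ the norm of its restriction to $G\subseteq\Seq$.
\end{defi}

Since $\norm{x_s}\leqslant|\vec x_s|_p\leqslant\norm x/w(s)$, all evaluations are continuous on $Z$. In particular, the root evaluation $q(x)=x_\emptyset$ has norm at most $1$.

The map $x\mapsto(w(s)\vec x_s)_s$ identifies $Z_1(E)$ with a closed subspace of an $\ell_1$-sum of copies of the space of sequences of bounded variation in $E$, which is isometric to $\ell_1(E)$. It identifies $Z_\infty(E)$ with a closed subspace of a $c_0$-sum of copies of $c(E)\cong E\oplus c_0(E)$. Thus $Z$ is a Banach space, and
\begin{equation}\label{eq:embed}
E\hookrightarrow\ell_1\ \Rightarrow\ Z_1(E)\hookrightarrow\ell_1,\qquad E\hookrightarrow c_0\ \Rightarrow\ Z_\infty(E)\hookrightarrow c_0,
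\end{equation}
where $\hookrightarrow$ denotes isomorphic embedding. For either value of $p$, \eqref{eq:weights} gives
\begin{equation}\label{eq:bounded}
x\text{ satisfies \eqref{eq:limit} and }\sup_s|\vec x_s|_1\leqslant c\quad\Longrightarrow\quad x\in Z\text{ and }\norm x\leqslant\tfrac32c.
\end{equation}

For a map $\phi\colon\Seq\to\Seq$, put $Q_\phi x=x\circ\phi$. Note that $Q_{\phi\circ\psi}=Q_\psi Q_\phi$. We use two kinds of maps, indexed by $r\in\Seq$ and $N\in\N$. Both fix every string outside $[r]$, and on $[r]$ they are given by
\begin{gather*}
\kappa_{r,N}(r)=r\cc N,\qquad\kappa_{r,N}(r\cc n\cc t)=r\cc\min\{n,N\}\cc t,\\
\tau_{r,N}(r\cc t)=r\cc\pi_N(t).
\end{gather*}
The first copies the subtree at the $N$th child of $r$ onto all later children. The second cuts the subtree at $r$ down to finitely many nodes. In particular, $\tau_{\emptyset,N}=\pi_N$.

\begin{lemma}\label{lem:moves}
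For every $r$, the maps $Q_{\kappa_{r,N}}$ and $Q_{\tau_{r,N}}$ are bounded operators on $Z$, and both sequences converge strongly to the identity as $N\to\infty$.
\end{lemma}

\begin{proof}
Fix $x\in Z$. We show that its image $y$ lies in $Z$ and tends to $x$. Boundedness then follows from the closed graph theorem.

First let $y=x\circ\kappa_{r,N}$. If $s\notin[r]$, then $y_s=x_s$, and $\vec y_s$ differs from $\vec x_s$ in at most one entry. The sequence $\vec y_r$ is eventually equal to $x_{r\cc N}=y_r$. If $s$ properly extends $r$, then $\vec y_s=\vec x_{\kappa_{r,N}(s)}$. So $y$ satisfies \eqref{eq:limit}. The difference $\vec y_s-\vec x_s$ can be non-zero only in the following three cases.
\begin{itemize}
\item If $s=r^-$, then $|\vec y_s-\vec x_s|_p\leqslant2\norm{x_{r\cc N}-x_r}\to0$.
\item If $s=r$, then $\vec y_r$ is the sequence $\vec x_r$ stopped at time $N$, so $|\vec y_r-\vec x_r|_p\to0$.
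\item The remaining nodes lie in $G=\bigcup_{n>N}[r\cc n]$. For $n>N$, the weighted family of $y$ on $[r\cc n]$ is $4^{N-n}$ times that of $x$ on $[r\cc N]$. Hence $\norm{y-x}_G\leqslant\norm x_{[r\cc N]}+\norm x_G\to0$.
\end{itemize}
This proves the assertion for $\kappa_{r,N}$.

Now let $y=x\circ\tau_{r,N}$, and put $F=\{r\cc u\mid\sigma(u)\leqslant N\}$ and $G=[r]\setminus F$. For $s\notin[r]$, we have $y_s=x_s$ and $\vec y_s=\vec x_s$. For $s=r\cc u\in F$, the sequence $\vec y_s$ agrees with $\vec x_s$ up to time $N-\sigma(u)$ and then equals $x_s$. For $s\in G$, it is constant with value $y_s$. So \eqref{eq:limit} holds. Since $y$ takes finitely many values on $[r]$, we get $y\in Z$.

On $F$ we have $|\vec y_s|_p\leqslant|\vec x_s|_p$, and $|\vec y_s-\vec x_s|_p\to0$ for each fixed $s$. By dominated convergence, $\norm{y-x}_F\to0$. Also $\norm x_G\to0$. Finally, the nodes of $G$ that are mapped to a given $v=r\cc u\in F$ are the strings $v\cc n\cc t$ with $n>N-\sigma(u)$. Their total weight is $\frac12 4^{\sigma(u)-N}w(v)$, and $\norm{x_v}\leqslant|\vec x_v|_p$. Thus $\norm y_G$ is at most the $\ell_p$-norm of the family
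\[
\big(4^{\sigma(u)-N}\,w(r\cc u)\,|\vec x_{r\cc u}|_p\big)_{\sigma(u)\leqslant N},
\]
which tends to $0$ by dominated convergence.
\end{proof}

\begin{defi}
Let $R$ be a fat tree. An $R$-move is a map of one of the following two forms:
\begin{enumerate}
\item $\kappa_{r,N}$, where $r\in R$ and either $r=\emptyset$ or $N$ is at least the last entry of $r$;
\item $\tau_{r,N}$, where $r\notin R$.
\end{enumerate}
We denote by $\mathcal S_R$ the set of finite compositions of $R$-moves.
\end{defi}

Every $\phi\in\mathcal S_R$ satisfies
\begin{equation}\label{eq:admissible}
s\notin R\quad\Longrightarrow\quad\phi(s)\notin R\ \text{ and }\ \sigma(\phi(s))\leqslant\sigma(s).
\end{equation}
It is enough to check this for moves. For $\kappa_{r,N}$, we have $s\ne r$, so $s$ dominates $\phi(s)$, and $R$ is fat. For $\tau_{r,N}$, either $\phi(s)=s$, or $\phi(s)$ is an initial segment of $s$ that extends $r\notin R$.

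The next proposition is the only place where well-foundedness is used. We state it for an arbitrary action of $\mathcal S_R$, since it will be applied both to a subspace of $Z$ and to a free space.

\begin{prop}\label{prop:induction}
Let $R$ be a well-founded fat tree, and let $(U_\phi)_{\phi\in\mathcal S_R}$ be bounded operators on a Banach space $Y$ with $U_{\phi\circ\psi}=U_\psi U_\phi$. Assume that, as $N\to\infty$, we have $U_{\kappa_{r,N}}\to I$ strongly for each $r\in R$ and $U_{\tau_{r,N}}\to I$ strongly for each $r\notin R$. Then for every compact $L\subseteq Y$ and every $\eps>0$ there is $\phi\in\mathcal S_R$, whose range is a finite subset of $\Seq\setminus R$, such that
\[
\norm{U_\phi y-y}\leqslant\eps\qquad(y\in L).
\]
\end{prop}

\begin{proof}
Say that $\phi$ \emph{collapses} $r$ if it fixes every string outside $[r]$ and maps $[r]$ into a finite subset of $[r]\setminus R$. Call $r$ \emph{good} if, for all $L$ and $\eps$, the displayed estimate holds for some $\phi\in\mathcal S_R$ that collapses $r$. We must show that $\emptyset$ is good.

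By the uniform boundedness principle, a strongly convergent sequence of operators converges uniformly on compact sets. If $r\notin R$, then $\tau_{r,N}$ collapses $r$, so $r$ is good. As $R$ is well-founded, it remains to show that $r\in R$ is good whenever all of its children are.

Given $L$ and $\eps$, choose an $R$-move $\kappa=\kappa_{r,N}$ with $\norm{U_\kappa y-y}\leqslant\eps/2$ on $L$. Put $\eta=\eps/(2N(1+\norm{U_\kappa}))$ and $L_0=L$. For $n=1,\ldots,N$ in turn, choose $\psi_n\in\mathcal S_R$ collapsing $r\cc n$ with $\norm{U_{\psi_n}y-y}\leqslant\eta$ on $L_{n-1}$, and put $L_n=U_{\psi_n}L_{n-1}$. Let $\phi=\psi_1\circ\cdots\circ\psi_N\circ\kappa$. Then $U_\phi=U_\kappa U_{\psi_N}\cdots U_{\psi_1}$, so
\[
\norm{U_\phi y-y}\leqslant\norm{U_\kappa}N\eta+\eps/2\leqslant\eps\qquad(y\in L).
\]
The map $\kappa$ sends $[r]$ into the disjoint union $[r\cc1]\cup\cdots\cup[r\cc N]$. Hence $\phi$ collapses $r$.
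\end{proof}

\section{A Banach space \texorpdfstring{$X_R$}{X\_R} whose approximation property detects well-foundedness}\label{sec:XR}

From now on, $E$ is a separable Banach space that fails the AP. Fix a biorthogonal system $(e_j,e_j^*)$ in $E\times E^*$ such that $\norm{e_j}=1$ and the $e_j$ have dense span \cite[Proposition 1.f.3]{LT1}. Put $E_j=\spa\{e_1,\ldots,e_j\}$.

Let $A=Z_p(\R)$. For $a\in A$ and $e\in E$, the function $a\otimes e=(a_se)_s$ lies in $Z=Z_p(E)$ and has norm $\norm a\norm e$. For a fat tree $R$, define
\begin{align*}
A_j^R&=\{a\in A\mid a_s=0\text{ whenever }s\notin R\text{ and }\sigma(s)<j\},\\
X_R&=\overline{\spa}\{a\otimes e_j\mid j\in\N,\ a\in A_j^R\}\subseteq Z.
\end{align*}
The spaces $A_j^R$ decrease with $j$, so $a\otimes e\in X_R$ whenever $a\in A_j^R$ and $e\in E_j$. Checking on the generators, we see that
\begin{equation}\label{eq:constraint}
x_s\in E_{\sigma(s)}\qquad(x\in X_R,\ s\notin R).
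\end{equation}
By \eqref{eq:admissible}, for every $\phi\in\mathcal S_R$ the operator $Q_\phi$ preserves each $A_j^R$, and hence preserves $X_R$. If the range of $\phi$ is a finite subset of $\Seq\setminus R$, then \eqref{eq:constraint} shows that $Q_\phi(X_R)$ is finite-dimensional.

For $b\in\N^\N$, let $\chi_b$ be the indicator function of the cone
\[
\{s\in\Seq\mid s\text{ dominates an initial segment of }b\}.
\]
The values of $\chi_b$ at the children of $s$ are all $0$ if $s$ is outside the cone. They have the form $(0,\ldots,0,1,1,\ldots)$ if $s$ is inside it. By \eqref{eq:bounded}, $\chi_b\in A$ and $\norm{\chi_b}\leqslant\frac32$. Moreover, $q(\chi_b\otimes e)=e$ for all $e\in E$.

\begin{prop}\label{prop:XR-AP}
Let $R$ be a fat tree. Then $X_R$ has the AP if and only if $R$ is well-founded.
\end{prop}

\begin{proof}
If $R$ is well-founded, apply Proposition~\ref{prop:induction} to the operators $Q_\phi|_{X_R}$, which is possible by Lemma~\ref{lem:moves}. The approximations it provides have finite rank.

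Suppose that $b$ is a branch of $R$. Since $R$ is fat, $\chi_b$ vanishes outside $R$, so it belongs to every $A_j^R$. Then $e\mapsto\chi_b\otimes e$ maps $E$ into $X_R$ and is a bounded right inverse of $q$. Thus $E$ is isomorphic to a complemented subspace of $X_R$, and $X_R$ fails the AP.
\end{proof}

A single node far out in the tree acts as an approximate branch, and this already rules out bounded approximation.

\begin{prop}\label{prop:XR-BAP}
If $R\ne\{\emptyset\}$ is a fat tree, then $X_R$ fails the BAP.
\end{prop}

\begin{proof}
Suppose that $X_R$ has the $\lambda$-BAP. The tree $R$ contains the string $(l)$ for all large $l$. Fix such an $l$ with $2^{1-l}\lambda\leqslant\frac14$, and put $a^j=\chi_{(l,j,j,\ldots)}$. A string in the support of $a^j$ either has length at most one, and then lies in $R$, or has $\sigma(s)\geqslant j$. So $a^j\in A_j^R$. The functions $a^j$ and $a^m$ agree at the children of $s$ if $s=\emptyset$ or $s_1<l$. By \eqref{eq:weights},
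\[
\norm{a^j-a^m}\leqslant2\sum_{\sigma(s)\geqslant l}w(s)=2^{1-l}\qquad(j,m\in\N).
\]

Fix $m$. Choose a finite-rank operator $S$ on $X_R$ with $\norm S\leqslant\lambda$ and $\norm{Sx-x}\leqslant\frac18\norm x$ for all $x\in a^m\otimes E_m$. Define $U_j\colon E_j\to E$ by $U_je=qS(a^j\otimes e)$. Then $\norm{U_j}\leqslant\frac32\lambda$. For $j\geqslant m$ and $e\in E_m$,
\[
\norm{U_je-e}\leqslant\norm{S((a^j-a^m)\otimes e)}+\norm{(S-I)(a^m\otimes e)}\leqslant\big(\tfrac14+\tfrac3{16}\big)\norm e.
\]
All the $U_j$ take values in the finite-dimensional space $qS(X_R)$. So a subsequence converges pointwise on $\bigcup_jE_j$. The limit extends to a finite-rank operator $U$ on $E$ with $\norm U\leqslant\frac32\lambda$ and $\norm{(I-U)|_{E_m}}\leqslant\frac12$.

The bound on $\norm U$ does not depend on $m$, and $\bigcup_mE_m$ is dense in $E$. Hence the hypothesis of Lemma~\ref{lem:FJ} holds with $\theta=\frac34$. It follows that $E$ has the BAP, which is a contradiction.
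\end{proof}

\section{A compact set \texorpdfstring{$K$}{K} for which \texorpdfstring{$\F(K)$}{F(K)} has the AP but not the BAP}\label{sec:compact}

For each $j$, fix a Cantor set $C_j\subseteq[0,4^{-j}]$ of Lebesgue measure at least $(1-8^{-j})4^{-j}$ that contains $0$ as a point of right density one. To obtain one, delete sufficiently short open intervals around the positive rationals and pass to the perfect kernel.

Fix also finite partitions $\mathcal P_{j,n}$ of $C_j$ into non-empty relatively clopen cells of diameter at most $4^{-j}2^{-n}$, such that $\mathcal P_{j,n+1}$ refines $\mathcal P_{j,n}$. When $j$ is understood, $c\sim_nc'$ means that $c$ and $c'$ lie in the same cell of $\mathcal P_{j,n}$. We express the rate of convergence along children by these equivalence relations rather than by inequalities. Their transitivity is what makes our sets exactly invariant under the moves.

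For a fat tree $R$, let $D_j^R$ be the set of all $a\colon\Seq\to C_j$ such that
\begin{enumerate}
\item[(D1)] $a_s=0$ whenever $s\notin R$ and $\sigma(s)<j$;
\item[(D2)] $a_{s\cc n}\sim_na_s$ for all $s$ and all $n>j$.
\end{enumerate}

\begin{lemma}\label{lem:D}
The set $D_j^R$ is a subset of $A_j^R$ that contains $0$ and is homeomorphic to the Cantor set in the norm topology. Its elements have norm at most $\frac32(j+2)4^{-j}$. It is preserved by $Q_\phi$ for every $\phi\in\mathcal S_R$.
\end{lemma}

\begin{proof}
Let $a\in D_j^R$. Condition (D2) gives \eqref{eq:limit}, as well as
\begin{equation}\label{eq:tail}
|a_{s\cc(n+1)}-a_{s\cc n}|\leqslant4^{-j}2^{-n}\qquad(n>j).
\end{equation}
Hence $|\vec a_s|_1\leqslant(j+2)4^{-j}$ for all $s$. The norm bound follows from \eqref{eq:bounded}, and $a\in A_j^R$ by (D1).

The set $D_j^R$ is closed in the zero-dimensional compact metrizable space $C_j^{\Seq}$. By \eqref{eq:tail} and dominated convergence, a pointwise convergent sequence in $D_j^R$ converges in norm. So the two topologies agree on $D_j^R$. To see that $a$ is not isolated, take $n>j$ and choose $c\sim_na_\emptyset$ with $c\ne a_{(n)}$. Redefining $a$ to be constantly $c$ on $[(n)]$ gives another element of $D_j^R$. These elements tend to $a$ as $n\to\infty$. Thus $D_j^R$ is a Cantor set.

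Finally, let $\phi$ be an $R$-move and put $y=a\circ\phi$. Condition (D1) for $y$ follows from \eqref{eq:admissible}. To check (D2), fix $s$ and $n>j$. If $\phi=\tau_{r,N}$, then $\phi$ either fixes both $s$ and $s\cc n$ or maps them to the same string, and (D2) follows. If $\phi=\kappa_{r,N}$, there are three cases.
\begin{itemize}
\item If $s\cc n=r$, then $N\geqslant n>j$ by the definition of a move. Therefore $y_r=a_{r\cc N}\sim_Na_r\sim_na_s=y_s$.
\item If $s=r$ and $n\geqslant N$, then $y_{r\cc n}=y_r$. If $s=r$ and $n<N$, then $y_{r\cc n}=a_{r\cc n}\sim_na_r\sim_Na_{r\cc N}=y_r$.
\item Otherwise $\phi(s\cc n)=\phi(s)\cc n$, and we apply (D2) for $a$ at $\phi(s)$.
\end{itemize}
In each case $y_{s\cc n}\sim_ny_s$, because $\sim_N$ refines $\sim_n$ when $N\geqslant n$.
\end{proof}

Define
\[
K_R=\Big\{\sum_{j=1}^\infty a^j\otimes e_j\ \Big|\ a^j\in D_j^R\text{ for all }j\Big\}\subseteq X_R.
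\]
By Lemma~\ref{lem:D}, the series converges uniformly on $\prod_jD_j^R$. Its sum $x$ determines the terms, since $a^j_s=e_j^*(x_s)$. So $K_R$ is homeomorphic to $\prod_jD_j^R$, and hence to the Cantor set. It contains $0$, and $Q_\phi(K_R)\subseteq K_R$ for all $\phi\in\mathcal S_R$. We now show that $K_R$ is nevertheless large enough to recover $X_R$.

\begin{lemma}\label{lem:large}
If $K$ is closed and $K_R\subseteq K\subseteq X_R$, then $X_R$ is isometric to a $1$-complemented subspace of $\F(K)$.
\end{lemma}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:lift}. Let
\[
J=\{(j,v)\in\N\times\Seq\mid v\in R\text{ or }\sigma(v)\geqslant j\}.
\]
For $(j,v)\in J$, let $g_{j,v}$ be the indicator function of $\pi_j^{-1}(v)$ if $\sigma(v)\leqslant j$, and of $[v]$ if $\sigma(v)>j$. This function satisfies \eqref{eq:limit}. Along the children of any node, it is the indicator of the empty set, of a single point or of a final segment. So $\norm{g_{j,v}}\leqslant3$ by \eqref{eq:bounded}. The definition of $J$ ensures that $g_{j,v}\in A_j^R$.

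If $a\in A_j^R$ and $m\geqslant j$, then
\[
a\circ\pi_m=\sum_{\substack{(j,v)\in J\\ \sigma(v)\leqslant j}}a_v\,g_{j,v}+\sum_{j<\sigma(v)\leqslant m}(a_v-a_{v^-})\,g_{j,v}.
\]
By Lemma~\ref{lem:moves}, $a\circ\pi_m\to a$. Hence the vectors $g_{j,v}\otimes e_j$, $(j,v)\in J$, have dense span in $X_R$.

We put $\eps_{j,v}=4^{-j}$ when $\sigma(v)\leqslant j$. For $\sigma(v)>j$, we will choose $0<\eps_{j,v}\leqslant4^{-j}w(v)$ below. In any case $\sum_{J}\eps_{j,v}<\infty$. Consider the vectors $\eps_{j,v}\,g_{j,v}\otimes e_j$. In the notation of Lemma~\ref{lem:lift}, we have $h(t)=\sum_ja^j\otimes e_j$, where the random functions $a^j$ are given by
\[
a^j_v=\begin{cases}
0,&(j,v)\notin J,\\
4^{-j}t_{j,v},&(j,v)\in J\text{ and }\sigma(v)\leqslant j,\\
a^j_{v^-}+\eps_{j,v}t_{j,v},&\sigma(v)>j.
\end{cases}
\]
In particular, (D1) always holds.

For $\sigma(v)\leqslant j$, let $B_{j,v}$ be the event that $a^j_v\notin C_j$. It has probability at most $8^{-j}$. These events together have probability at most $\sum_j2^j8^{-j}=\frac13$.

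For $v=u\cc n$ with $\sigma(v)>j$, let $B_{j,v}$ be the event that $a^j_u\in C_j$ while $a^j_v$ is not in the cell of $\mathcal P_{j,n}$ containing $a^j_u$. We choose $\eps_{j,v}$ by recursion on the length of $v$, so the random variable $a^j_u$ is already defined. It is independent of $t_{j,v}$, and it either vanishes identically or has an absolutely continuous distribution. We now use the choice of $C_j$ in the first case and Lebesgue's density theorem in the second. Almost surely on $\{a^j_u\in C_j\}$, the point $a^j_u$ is a point of right density one of $C_j$, and hence of its own cell. By dominated convergence, $\mu(B_{j,v})\to0$ as $\eps_{j,v}\to0$. Choose $\eps_{j,v}$ so small that $\mu(B_{j,v})\leqslant4^{-j}w(v)$. These events together have probability at most $\frac13\cdot\frac12=\frac16$.

Thus, with probability at least $\frac12$, none of the events $B_{j,v}$ occurs. In that case, induction on the length of $v$ shows that $a^j_v\in C_j$ for all $j$ and $v$. Condition (D2) holds as well, since $n>j$ implies $\sigma(u\cc n)>j$. Therefore $h(t)\in K_R\subseteq K$ with probability at least $\frac12$.
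\end{proof}

\begin{prop}\label{prop:free}
Let $R$ be a fat tree, and let $K$ be either $K_R$ or its closed convex hull. Then $\F(K)$ has the AP if and only if $R$ is well-founded. If $R\ne\{\emptyset\}$, then $\F(K)$ fails the BAP.
\end{prop}

\begin{proof}
Both negative assertions follow from Lemma~\ref{lem:large} together with Propositions~\ref{prop:XR-AP} and~\ref{prop:XR-BAP}.

Suppose that $R$ is well-founded. For $\phi\in\mathcal S_R$, the linear operator $Q_\phi$ maps $K$ into itself. It therefore induces an operator $U_\phi$ on $\F(K)$ with $U_\phi\delta_x=\delta_{Q_\phi x}$ and $\norm{U_\phi}\leqslant\norm{Q_\phi}$, and we have $U_{\phi\circ\psi}=U_\psi U_\phi$. Fix $r$, and let $\phi_N$ be $\kappa_{r,N}$ or $\tau_{r,N}$ according as $r\in R$ or $r\notin R$. By Lemma~\ref{lem:moves} and the uniform boundedness principle, the operators $U_{\phi_N}$ are uniformly bounded in $N$, and $U_{\phi_N}\delta_x\to\delta_x$ for every $x\in K$. So $U_{\phi_N}\to I$ strongly, and Proposition~\ref{prop:induction} applies.

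Given a compact set $L\subseteq\F(K)$ and $\eps>0$, take $\phi$ as in that proposition. Then $K'=Q_\phi(K)$ is a compact subset of a finite-dimensional space, so $\F(K')$ has the BAP. The operator $U_\phi$ takes values in $\F(K')\subseteq\F(K)$. Choose a finite-rank operator $V$ on $\F(K')$ that is within $\eps$ of the identity on the compact set $U_\phi(L)$. Then $VU_\phi$ has finite rank and is within $2\eps$ of the identity on $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By a theorem of Szankowski \cite[Theorem 1.g.4]{LT2}, $\ell_1$ has a subspace $E$ without the AP. Take this $E$, take $p=1$, and let $R$ be the fat well-founded tree of all strings of length at most one. By Proposition~\ref{prop:free}, the free spaces over the Cantor set $K_R$ and over its closed convex hull have the AP and fail the BAP. Both sets are compact. By \eqref{eq:embed}, a linear isomorphic embedding carries them into $\ell_1$, and this does not change the isomorphism type of their free spaces.
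\end{proof}

\section{The set \texorpdfstring{$\AP(M)$}{AP(M)} is complete coanalytic}\label{sec:metrics}

We first regard the sets $K_R$ as metrics on a single Cantor set $\Delta$.

\begin{lemma}\label{lem:param}
There is a continuous map $T\mapsto d_T$ from $\Tr$ to $\Met(\Delta)$ such that $(\Delta,d_T)$ is isometric to $K_{\widehat T}$.
\end{lemma}

\begin{proof}
Identify $\Delta$ with $(2^\N)^\N$. The set $D_j^R$ depends only on the trace of $R$ on the finite set $\{s\mid\sigma(s)<j\}$. Choose homeomorphisms $h_j^R\colon2^\N\to D_j^R$ that depend only on $j$ and this trace, and put
\[
H_R(z)=\sum_jh_j^R(z_j)\otimes e_j\qquad(z\in\Delta).
\]
This is a homeomorphism of $\Delta$ onto $K_R$. If $R$ and $R'$ agree on $\{s\mid\sigma(s)<m\}$, then Lemma~\ref{lem:D} gives
\[
\sup_z\norm{H_R(z)-H_{R'}(z)}\leqslant3\sum_{j>m}(j+2)4^{-j}.
\]
Together with Lemma~\ref{lem:fat}, this shows that $d_T(z,z')=\norm{H_{\widehat T}(z)-H_{\widehat T}(z')}$ depends continuously on $T$.
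\end{proof}

To pass from $\Delta$ to $M$, we extend these metrics without affecting either approximation property. Smith and Talimdjioski \cite{ST} extend metrics from a Cantor subset in order to make the AP fail. We must also preserve it, so we need control of the complementary summand. This comes from partitions of unity, in the spirit of the almost-extension criterion in \cite[Theorem 3.2]{Survey}.

\begin{prop}\label{prop:extend}
Let $\Delta$ be a non-empty closed subset of a compact metrizable space $M$, and let $\mathcal D\subseteq\Met(\Delta)$ be compact. Let $\theta$ be a continuous pseudometric on $M$ that vanishes on $\Delta\times\Delta$, and let $\eta>0$. Then there is a continuous map $d\mapsto\tilde d$ from $\mathcal D$ to $\Met(M)$ such that
\[
\norm{\tilde d-\theta}_\infty\leqslant\norm d_\infty+2\eta\qquad\text{and}\qquad\F(M,\tilde d)\cong\F(\Delta,d)\oplus W_d,
\]
where $W_d$ has the BAP.
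\end{prop}

\begin{proof}
Fix a base point $z_0\in\Delta$, and let $P(\Delta)$ be the convex set of probability measures on $\Delta$ with the weak$^*$ topology. By Dugundji's theorem \cite{Dug}, the map sending a point to its Dirac measure extends to a continuous map $\Phi\colon M\to P(\Delta)$. For $d\in\Met(\Delta)$, each $\nu\in P(\Delta)$ defines the element $\int\delta_z\,d\nu(z)$ of $\F(\Delta,d)$. Put
\[
k_d(x,y)=\norm{\Phi(x)-\Phi(y)}_{\F(\Delta,d)}.
\]
By the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Villani}, $k_d(x,y)$ is the least value of the integral of $d$ against a coupling of $\Phi(x)$ and $\Phi(y)$. This distance between measures metrizes $P(\Delta)$ \cite[Theorem 7.12]{Villani}. So $k_d$ is a continuous pseudometric on $M$ that extends $d$ and is monotone in $d$. Moreover,
\[
\norm{k_d}_\infty\leqslant\norm d_\infty,\qquad\norm{k_d-k_{d'}}_\infty\leqslant\norm{d-d'}_\infty.
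\]
Since $\mathcal D$ is equicontinuous, $d^*=\sup\mathcal D$ belongs to $\Met(\Delta)$.

Fix any $\varrho\in\Met(M)$, and put $\rho_0=\varrho+\theta+k_{d^*}$ and $\eta_n=2^{-n}\eta$. We define continuous metrics $\rho_n$ on $M$ recursively. Given $\rho_{n-1}$, put
\[
O_{n,0}=\{x\in M\mid\rho_{n-1}(x,\Delta)<\eta_n\}.
\]
Cover $M\setminus O_{n,0}$ by finitely many non-empty open sets $O_{n,1},\ldots,O_{n,m_n}$ that miss $\Delta$ and have $\rho_{n-1}$-diameter less than $\eta_n$. Let $(\zeta_{n,i})_{i=0}^{m_n}$ be a partition of unity subordinate to the resulting cover of $M$, and set
\[
u_n(x,y)=\eta_n\sum_i|\zeta_{n,i}(x)-\zeta_{n,i}(y)|\leqslant2\eta_n,\qquad\rho_n=\rho_{n-1}+u_n.
\]
For $d\in\mathcal D$, define
\[
\tilde d=\theta+k_d+\sum_nu_n.
\]
This is a continuous pseudometric that depends continuously on $d$ and satisfies the required bound on $\norm{\tilde d-\theta}_\infty$. It extends $d$, because $\zeta_{n,0}=1$ on $\Delta$. If $x\notin\Delta$ and $y\ne x$, then for large $n$ no set $O_{n,i}$ contains both points, so $u_n(x,y)>0$. Thus $\tilde d\in\Met(M)$. Note also that
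\begin{equation}\label{eq:dtilde}
\tilde d\leqslant\rho_{n-1}+4\eta_n\qquad(n\in\N).
\end{equation}

As $k_d\leqslant\tilde d$, the linearization of $\Phi$ is a contractive projection of $\F(M,\tilde d)$ onto $\F(\Delta,d)$. This gives the decomposition with $W_d=\F(M,\tilde d)/\F(\Delta,d)$.

It remains to show that $W_d$ has the BAP. Let $\bar\delta_x$ be the class of $\delta_x$ in $W_d$, so that $\bar\delta_z=0$ for $z\in\Delta$. Put $x_{n,0}=z_0$, choose $x_{n,i}\in O_{n,i}$ for $i\geqslant1$, and define
\[
G_n(x)=\sum_i\zeta_{n,i}(x)\,\bar\delta_{x_{n,i}}\qquad(x\in M).
\]
If $\zeta_{n,i}(x)>0$, then $\norm{\bar\delta_x-\bar\delta_{x_{n,i}}}\leqslant5\eta_n$ by \eqref{eq:dtilde}. For $i=0$, this uses $\norm{\bar\delta_x}\leqslant\tilde d(x,\Delta)$. Hence $\norm{G_n(x)-\bar\delta_x}\leqslant5\eta_n$ for all $x$. Next, write
\[
G_n(x)-G_n(y)=\sum_i\big(\zeta_{n,i}(x)-\zeta_{n,i}(y)\big)\big(\bar\delta_{x_{n,i}}-\bar\delta_x\big).
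\]
In every non-zero term, the second factor has norm at most $5\eta_n+\tilde d(x,y)$. Therefore
\[
\norm{G_n(x)-G_n(y)}\leqslant5u_n(x,y)+2\tilde d(x,y)\leqslant7\tilde d(x,y).
\]
Since $G_n$ vanishes on $\Delta$, its linearization induces a finite-rank operator on $W_d$ of norm at most $7$. These operators converge to the identity at each $\bar\delta_x$, and hence strongly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Fix $d_0\in\Met(M)$ and $\eta>0$. Being uncountable, $M$ contains a Cantor set $\Delta$ of $d_0$-diameter at most $\eta$. The pseudometric
\[
\theta(x,y)=\min\{d_0(x,y),\,d_0(x,\Delta)+d_0(y,\Delta)\}
\]
vanishes on $\Delta\times\Delta$ and satisfies $\norm{\theta-d_0}_\infty\leqslant\eta$.

Let $(d_T)$ be the metrics of Lemma~\ref{lem:param}. They form a compact set, because $\Tr$ is compact. After multiplying them by a common constant, we may assume that $\norm{d_T}_\infty\leqslant\eta$ for all $T$. Proposition~\ref{prop:extend} now gives a continuous map $T\mapsto\tilde d_T$ from $\Tr$ to $\Met(M)$ with
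\[
\norm{\tilde d_T-d_0}_\infty\leqslant4\eta,\qquad\F(M,\tilde d_T)\cong\F(K_{\widehat T})\oplus W_T,
\]
where $W_T$ has the BAP. By Lemma~\ref{lem:fat} and Proposition~\ref{prop:free},
\[
T\in\WF\quad\Longleftrightarrow\quad\tilde d_T\in\AP(M).
\]
With Proposition~\ref{prop:coanalytic}, this shows that $\AP(M)$ is $\PI$-complete.

For $T=\{\emptyset,(1)\}$, Proposition~\ref{prop:free} shows that $\F(M,\tilde d_T)$ has the AP and fails the BAP. Since $d_0$ and $\eta$ were arbitrary, such metrics are dense.
\end{proof}

\section{The approximation property among subspaces of \texorpdfstring{$c_0$ and $\ell_1$}{c0 and l1}}\label{sec:subspaces}

The last theorem needs only the linear part of the construction.

\begin{proof}[Proof of Theorem~\ref{thmC}]
If $Y$ contains $c_0$, take $p=\infty$ and a subspace $E$ of $c_0$ without the AP \cite[Theorem 2.d.6]{LT1}. If $Y$ contains $\ell_1$, take $p=1$ and a subspace $E$ of $\ell_1$ without the AP. By \eqref{eq:embed}, there is an isomorphic embedding $\iota\colon Z_p(E)\to Y$. Define $\Theta\colon\Tr\to\SB(Y)$ by $\Theta(T)=\iota(X_{\widehat T})$.

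If $\Theta(T)$ meets an open set $O\subseteq Y$, then so does $\iota\big(\sum_{j\leqslant m}A_j^{\widehat T}\otimes e_j\big)$ for some $m$. This subspace depends only on the trace of $T$ on a finite set. Hence $\{T\mid\Theta(T)\cap O\ne\emptyset\}$ is open, and $\Theta$ is Borel. By Lemma~\ref{lem:fat} and Proposition~\ref{prop:XR-AP}, $\Theta(T)$ has the AP exactly when $T\in\WF$. The first assertion now follows from Proposition~\ref{prop:coanalytic}.

A non-reflexive Banach lattice contains $c_0$ or $\ell_1$ \cite[Theorem 1.c.5]{LT2}, so in that case the set is not Borel. If $Y$ is reflexive, each of its subspaces is a separable dual space. For such spaces the AP and the BAP coincide \cite[Theorem 1.e.15]{LT1}, and the class of separable spaces with the BAP is Borel by a theorem of Ghawadrah \cite{Gha}.
\end{proof}

\end{document}
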